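\documentstyle[pra,aps]{revtex}
\begin{document}
\draft
\title{Comment on the dual theory of the 3D superconductor: the vortex tension bounds the penetration depth at all couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The magnetic penetration depth $\lambda$ of the three-dimensional lattice Ginzburg-Landau model and the correlation length $\xi$ of its disorder field are proved to satisfy $\lambda\ge\xi/2-2\sqrt\xi$, in lattice units, for every charge and every potential. The same bound holds in the disorder field theory with a massive vector field. A mean-field exponent for $\lambda$ is therefore incompatible with an $XY$ exponent for $\xi$.
\end{abstract}

In a Comment of 1997, Kleinert and Schakel \cite{KS} defended a prediction of Kiometzis, Kleinert, and Schakel (KKS) \cite{KKS} against Herbut \cite{Herbut}. The dispute concerns the dual description of a superconductor \cite{PTS,DH}, where a complex disorder field $\psi$ represents the vortex lines and a massive vector field $h$ represents the magnetic field. Both sides assign the $XY$ exponent $\nu\approx2/3$ to the correlation length $\xi$ of $\psi$. According to KKS, $h$ decouples and the penetration depth $\lambda$ has the exponent $\nu'=1/2$, so that $\lambda/\xi\to0$. Herbut finds $\nu'=\nu$.

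Renormalization group arguments \cite{HT} and simulations \cite{MC} have supported $\nu'=\nu$. The expected mechanism is that the magnetic field couples to vortex pairs, whose threshold lies at $2/\xi$; see the study of the frozen superconductor in Ref.~\cite{NRR}. None of this work is a proof. The closest published theorem known to us is two-dimensional: Lammers \cite{Lammers} showed that the $XY$ and Villain models have twice the correlation length of their dual height functions. His proof uses planarity and does not include a dynamical gauge field.

Here we prove that in three dimensions $\lambda$ cannot fall asymptotically below $\xi/2$. The charge is arbitrary, the amplitude of the order field may fluctuate, and no scaling assumption is made. The idea of combining current conservation, a gap, and locality comes from the proofs of Goldstone's theorem \cite{KRS} and of exponential clustering \cite{HK}. In place of locality we use reflection positivity in axial and diagonal planes. The spectral representations for these planes appear in Ref.~\cite{ADC}, and Qiu \cite{Qiu} recently combined them to prove rotational invariance of scaling limits of two-point functions.

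We denote the sites of ${\bf Z}^3$ by $x=(t,y,z)$ and write $h_y(x)$ for the value of a link field on the link from $x$ to $x+\hat y$. The bracket $(h,f)$ is the sum of $hf$ over links, and $\|h\|^2=(h,h)$. The symbol $d$ is the gradient of a site field or the curl of a link field. Test functions have finite support.

Model I is the Ginzburg-Landau model, placed on the dual lattice. The order field $\phi=\rho e^{i\alpha}$ lives on the cubes $c$, the real vector potential $A$ on the plaquettes $p$, and the magnetic field $B$ on the links, with $(B,f)=\sum_pA_p(df)_p$. The weight is
\begin{equation}
\exp\Big[-\frac{\|B\|^2}{2e_0^2}+\beta\sum_p{\rm Re}\,\big(\bar\phi_c\,e^{iA_p}\phi_{c'}\big)\Big]\prod_c d\alpha_c\,dm(\rho_c),
\label{GL}
\end{equation}
where $c,c'$ share the plaquette $p$. Here $e_0>0$, $\beta\ge0$, and $m$ is any probability measure on $[0,\infty)$ with $\int e^{k\rho^2}dm<\infty$ for all $k$. All stable $|\phi|^4$ potentials and the London limit are included. Averages with (\ref{GL}) are denoted by ${\rm E}$.

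Integration over $\phi$ gives $\sum_\ell w(\ell)\exp(-i\sum_p\ell_pA_p)$, where $\ell$ runs over conserved integer currents and, with $I_\ell$ the modified Bessel function,
\[
w(\ell)=\int\prod_c dm(\rho_c)\prod_pI_{\ell_p}(\beta\rho_c\rho_{c'})\ge0 .
\]
The exact dual has an angle $\theta$ on each site and an integer $n$ on each link. Its weight and fields are
\begin{equation}
e^{-K\|h\|^2/2}\,w(dn),\qquad h=d\theta+2\pi n,\qquad\psi=e^{i\theta},\qquad K=\frac{e_0^2}{4\pi^2},
\label{dual}
\end{equation}
and its averages $\langle\cdot\rangle$ obey
\begin{equation}
\langle e^{i(h,f)}\rangle={\rm E}\exp\Big[-\frac{\|B+2\pi f\|^2-\|B\|^2}{2e_0^2}\Big].
\label{duality}
\end{equation}
To obtain (\ref{duality}) in a box, write the Gaussian in $B+2\pi f$ as a Fourier integral over a real link field $h$. The integral over the divergence-free field $B$ then enforces $dh=2\pi\ell$, whose solutions are $h=d\theta+2\pi n$ with $dn=\ell$.

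If $f$ is a unit flow along a path from $u$ to $v$, Eq.~(\ref{duality}) identifies $\langle\bar\psi(u)\psi(v)\rangle$ with the Boltzmann factor of a monopole pair of flux $2\pi$. To second order in $f$ it gives ${\rm E}[BB]=-(e_0^4/4\pi^2)\langle hh\rangle$ for distinct links.

Model II is the lattice form of the disorder field theory of Refs.~\cite{KKS,Herbut}. It has a complex site field $\psi$, a real link field $h$, and the action
\begin{equation}
\frac12\|dh\|^2+\frac{\mu_h^2}2\|h\|^2+\sum_{x,i}\big|\psi(x+\hat\imath)-e^{igh_i(x)}\psi(x)\big|^2+\sum_x\big(r_0|\psi|^2+u_0|\psi|^4\big),
\label{II}
\end{equation}
with $\mu_h>0$, $g\ne0$, $u_0>0$, and real $r_0$.

In both models we put the gauge field in a box $\Lambda'$ and the matter field in a smaller box $\Lambda$, with free boundary conditions. We let $\Lambda'\uparrow{\bf Z}^3$ and then $\Lambda\uparrow{\bf Z}^3$. With $G(x)=\langle\bar\psi(0)\psi(x)\rangle$, the two lengths are
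\begin{equation}
\frac1\xi=-\lim_{n\to\infty}\frac{\ln G(2n\hat t)}{2n},\qquad
\frac1\lambda=-\lim_{n\to\infty}\frac{\ln\langle h_y(0)h_y(2n\hat t)\rangle}{2n}.
\label{lengths}
\end{equation}
In model I, therefore, $1/\xi$ is the vortex line tension and $\lambda$ is the decay length of the transverse magnetic correlation.

\medskip\noindent
{\bf Theorem.} {\em In models I and II, for all values of the parameters,}
\begin{equation}
\lambda\ \ge\ \frac\xi2-2\sqrt\xi .
\label{main}
\end{equation}
{\em If $\xi=\infty$, then $\lambda=\infty$.}
\medskip

The proof uses only the following three properties of the infinite-volume state, which are verified afterwards.

(a) The state is invariant under lattice translations and cubic symmetries. All moments of $\psi$ and $h$ are finite, and $\langle(h,f)^2\rangle\le C\|f\|^2$.

(b) The state is reflection positive in the planes $y=0$ and $t=y$, and hence in their images. That is, $\langle\Theta O\cdot O\rangle\ge0$ for every local observable $O$ in one closed half-space, where $\Theta$ is the reflection combined with complex conjugation.

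(c) For some $q\ne0$ and all test functions $\chi$, the Ward identity holds:
\begin{equation}
\langle(h,d\chi)\,\bar\psi(u)\psi(v)\rangle=iq\,[\chi(v)-\chi(u)]\,G(v-u).
\label{Ward}
\end{equation}

We begin by recalling the transfer matrix \cite{GJ}. Let $\Theta$ reflect in $y=0$, and let $\tau$ be the unit shift in $y$. The local observables in $y\ge0$ with finite moments define a Hilbert space through $(O|O')=\langle\Theta O\cdot O'\rangle$. If $X$ is a bounded function of the link variables between $y=0$ and $y=1$, the map $O\mapsto X\,\tau O$ defines an operator $\hat X$ with
\begin{equation}
\|\hat X\|\le\sup|X| .
\label{norm}
\end{equation}
Indeed, its formal adjoint is $O\mapsto X'\tau O$, where $X'$ is the conjugate mirror image of $X$ in $y=1/2$. The product $N$ of the two maps satisfies $|(O|N^kO)|\le(\sup|X|)^{2k}\langle|O|^2\rangle$. Repeated use of the Schwarz inequality gives $(O|NO)\le(O|O)^{1-2^{-k}}(O|N^{2^k}O)^{2^{-k}}$, and $k\to\infty$ yields (\ref{norm}).

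For $X=1$ we obtain the self-adjoint contraction $T$. It commutes with the unitary shift $U=e^{iP}$ in $t$. If $\Psi$ is the vector defined by $\psi(0)$, and $\mu$ is its joint spectral measure for $(T,P)$, then
\[
G(t,y,0)=\int r^{|y|}e^{ipt}\,d\mu(r,p).
\]
The same construction applies in the other directions. In particular the limits (\ref{lengths}) exist. For the transfer matrix in the $t$ direction, the spectral measure of $h_y(0)$ is supported in $|r|\le e^{-1/\lambda}$.

The first ingredient of the proof is a lattice light cone. We claim that $\mu$ is supported in the set
\begin{equation}
|r|\le e^{-\varepsilon(p)},\qquad
\varepsilon(p)=2\,{\rm arsinh}\,\sin\frac{{\rm dist}(p,\pi{\bf Z})}2 .
\label{cone}
\end{equation}
The kernel $\Gamma(t,y)=G(t,y,0)$ is bounded, has the symmetry of the square, and is reflection positive in the axes and diagonals. By Schur's product theorem, products of such kernels have the same properties. This allows two reductions.

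First, multiplication by $[1+(-1)^{t+y}]/2$ symmetrizes $\mu$ under $(r,p)\mapsto(-r,p+\pi)$, a map that preserves (\ref{cone}). Second, multiplication by $C_\eta(t,y)/C_\eta(0,0)$, where $C_\eta=(-\Delta+\eta^2)^{-1}$ on ${\bf Z}^2$, makes the kernel decay exponentially. As $\eta\to0$ this factor tends to 1 pointwise, since $C_\eta(0,0)$ diverges while $C_\eta(0,0)-C_\eta(t,y)$ stays bounded. The spectral measures then converge weakly, and the closed condition (\ref{cone}) passes to the limit. We may thus assume that $\Gamma$ decays exponentially and vanishes for odd $t+y$.

Put $f(j,k)=\Gamma(j-k,j+k)$ and $f_Q(j)=\sum_kf(j,k)e^{iQk}$ for real $Q$. Apply reflection positivity in $t+y=0$ separately to the even and the odd sites. It shows that the matrices $f_Q(j+j')$ and $f_Q(j+j'+1)$, with $j,j'\ge0$, are positive semidefinite. Since $f_Q(j)\to0$, it is the moment sequence of a positive measure $\mu^Q$ on $[0,1)$. The Fourier transform of $f$ is therefore
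\begin{equation}
\hat f(Q',Q)=\int\frac{(1-r^2)\,d\mu^Q(r)}{(1-r)^2+4r\sin^2(Q'/2)},
\label{St}
\end{equation}
and the same holds with $Q$ and $Q'$ exchanged.

Write $\hat f=H(\zeta_1,\zeta_2)$ with $\cos(Q'/2)=\tanh\zeta_1$ and $\cos(Q/2)=\tanh\zeta_2$. Then $\sin^2(Q'/2)=\cosh^{-2}\zeta_1$. For $|{\rm Im}\,\zeta|<\pi/2$ we have $|\cosh\zeta|\le\cosh{\rm Re}\,\zeta$ and $|\arg\cosh\zeta|\le|{\rm Im}\,\zeta|$. For real $\zeta_2$, Eq.~(\ref{St}) thus continues $H$ to the strip $|{\rm Im}\,\zeta_1|<\pi/2$, with
\[
|H(\zeta_1,\zeta_2)|\le\frac{H({\rm Re}\,\zeta_1,\zeta_2)}{\cos{\rm Im}\,\zeta_1}\le\frac{\sum|f|}{\cos{\rm Im}\,\zeta_1}.
\]
The same is true in $\zeta_2$ for real $\zeta_1$. Shifting one contour at a time, we find that the Fourier transform of $He^{-\zeta_1^2-\zeta_2^2}$ is $O(e^{-c\max(|k_1|,|k_2|)})$ for every $c<\pi/2$. By Fourier inversion, $H$ is jointly analytic for $|{\rm Im}\,\zeta_1|+|{\rm Im}\,\zeta_2|<\pi/2$. (This is the usual proof of the Malgrange-Zerner theorem.) In particular, $H$ is analytic when $\tanh\zeta_1$ and $\tanh\zeta_2$ both lie in the open unit disc.

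Now fix $0<p<\pi$. The Fourier transform of $\Gamma$ is $\hat\Gamma(p,k)=\hat f(k+p,k-p)$, and
\[
\Big|\cos\frac{iE\pm p}2\Big|^2=\cos^2\frac p2+\sinh^2\frac E2 .
\]
Hence $\hat\Gamma(p,iE)$ continues analytically along $0\le E<2\,{\rm arsinh}\sin(p/2)$. On the other hand, exponential decay gives $d\mu=d\mu_p(r)\,dp/2\pi$, with each $\mu_p$ positive and supported in a compact part of $(-1,1)$. For small $E$,
\[
\hat\Gamma(p,iE)=\int\frac{(1-r^2)\,d\mu_p(r)}{1+r^2-2r\cosh E}.
\]
A Stieltjes transform of a positive measure is singular at the edge of its support. So $\mu_p$ has no mass above $\exp[-2\,{\rm arsinh}\sin(p/2)]$. The symmetries $p\mapsto-p$ and $(r,p)\mapsto(-r,p+\pi)$ cover the remaining cases, which proves (\ref{cone}).

The function $\varepsilon$ is an increasing concave function of ${\rm dist}(p,\pi{\bf Z})$ with $\varepsilon(0)=0$ and slope at most 1. Consequently
\begin{equation}
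\varepsilon(p)+\varepsilon(p')\ge\varepsilon(p'-p),\qquad|\varepsilon(p)-\varepsilon(p')|\le|p-p'|,\qquad0\le\varepsilon<2 .
\label{sub}
\end{equation}

The second ingredient is flux conservation. Assume $\lambda<\infty$, since otherwise there is nothing to prove, and set
\[
\sigma=\min\Big\{\frac14,\ \sinh\frac1{2\lambda}\Big\},\qquad M=2\,{\rm arsinh}\,\sigma\le\frac1\lambda .
\]
For an integer $R\ge1$ take $u=-R\hat y$ and $v=R\hat y$, and consider the link field $J=\langle\bar\psi(u)\,h\,\psi(v)\rangle$. By (a) and the Schwarz inequality, $J$ is square summable. Since $u$ and $v$ lie in the plane $t=0$, the transfer matrix in the $t$ direction gives
\begin{equation}
J_y(t,y,z)=\int r^{|t|}\,d\mu_{y,z}(r).
\label{rep}
\end{equation}
The complex measure $\mu_{y,z}$ is supported in $|r|\le e^{-M}$. Its total variation is at most $C_0=\langle|\psi|^4\rangle^{1/2}\langle h_y^2\rangle^{1/2}$. By the symmetry between $t$ and $z$,
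\begin{equation}
|J_y(t,y,z)|\le C_0\,e^{-M\max(|t|,|z|)} .
\label{decay}
\end{equation}

In (\ref{Ward}), let $\chi$ be the indicator of $1\le y\le L$, with $L\ge R$, times a cutoff in $(t,z)$ which falls linearly from 1 to 0 between $\max(|t|,|z|)=N$ and $2N$. At fixed $L$, the $t$ and $z$ components of $d\chi$ have bounded norm, and their support recedes to infinity as $N\to\infty$. Their contribution vanishes in this limit because $J$ is square summable. What remains is
\[
\sum_{t,z}\big[J_y(t,0,z)-J_y(t,L,z)\big]=iq\,G(2R\hat y).
\]
The second sum tends to zero as $L\to\infty$, by (\ref{decay}) and dominated convergence. Therefore
\begin{equation}
iq\,G(2R\hat y)=\sum_zF_z(0),\qquad
F_z(s)=\int\frac{(1-r^2)\,d\mu_{0,z}(r)}{(1-r)^2+4rs}.
\label{flux}
\end{equation}
The denominator can vanish only for real $s\le-\sigma^2$ or $s>1$. Thus the $F_z$ are analytic in
\[
D={\bf C}\setminus\big((-\infty,-\sigma^2]\cup[1,\infty)\big),
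\]
and on compact subsets of $D$ they are bounded uniformly in $R$ and $z$. For real $\omega$, Eq.~(\ref{rep}) gives $F_z(\sin^2\frac\omega2)=\sum_te^{i\omega t}J_y(t,0,z)$.

The third ingredient is that the light cone makes $F_z$ exponentially small at nonzero $\omega$. For each $0<\delta<1$ we show that
\begin{equation}
|F_z(s)|\le C\exp\big[-R\,(2\,{\rm arsinh}\sqrt s-5\delta)\big],\qquad0\le s\le\frac12 .
\label{small}
\end{equation}
From here on, constants may depend on $\delta$ and on the state, but not on $R$, $z$, $t$, or $s$. Write $s=\sin^2(\omega/2)$ with $0\le\omega\le\pi/2$, so that $\varepsilon(\omega)=2\,{\rm arsinh}\sqrt s$. Choose a sequence $k(t)$ with $\sum_tk(t)=1$ whose Fourier transform is smooth and supported in $[-\delta,\delta]$, and put
\[
V(t)=\sum_{t'}k(t-t')\,e^{i\omega t'}J_y(t',0,z).
\]
Then $\sum_tV(t)=F_z(s)$. By (\ref{decay}), $|V(t)|\le C_N(1+|t|)^{-N}$ for every $N$.

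Let $X$ equal $h_y(0,0,z)$ when $|h_y(0,0,z)|\le e^{\delta R}$, and zero otherwise. All moments of $h$ are finite, so replacing $h_y$ by the translates of $X$ changes $V(t)$ by at most $Ce^{-2R}$. After the replacement, $V(t)$ becomes $(T^R\Psi|\,Y\,T^{R-1}\Psi)$, where
\[
Y=\sum_{t'}k(t-t')\,e^{i\omega t'}\,U^{t'}\hat XU^{-t'} .
\]
By (\ref{norm}), $\|Y\|\le Ce^{\delta R}$.

Divide the momentum circle into finitely many arcs $I$ of length at most $\delta$, with spectral projections $E_I$ of $P$. Then $E_IYE_{I'}=0$ unless the closed arcs contain points $p$ and $p'$ with $|p'-p-\omega|\le\delta$ modulo $2\pi$. To see this, insert smooth functions of $P$ which equal 1 on the two arcs and have slightly larger supports, and expand them in Fourier series. For each remaining pair of arcs, (\ref{cone}) and (\ref{sub}) give
\[
\|E_IT^R\Psi\|\,\|E_{I'}T^{R-1}\Psi\|\le Ce^{-R[\varepsilon(p)+\varepsilon(p')-2\delta]}\le Ce^{-R[\varepsilon(\omega)-3\delta]} .
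\]
Hence $|V(t)|\le Ce^{-R[\varepsilon(\omega)-4\delta]}$ for all $t$. Raise this bound to the power $1-2/N$ and the polynomial bound to the power $2/N$, with $N\ge4/\delta$. Their product gives $|V(t)|\le C(1+|t|)^{-2}e^{-R[\varepsilon(\omega)-5\delta]}$, and summation over $t$ proves (\ref{small}).

It remains to carry this smallness to $s=0$ by the maximum principle. Put $a=\sigma^{3/4}$ and $b=\sigma^{1/4}$, so that $a^2<b^2\le1/2$. With principal square roots, define
\[
\gamma(s)={\rm Re}\left\{\sqrt{s+\sigma^2}\left[1-\sqrt{\frac{s-a^2}{s-b^2}}\,\right]\right\}.
\]
This function is harmonic in $D\setminus[a^2,b^2]$, and $\gamma(0)=\sigma(1-\sqrt\sigma)$. It tends to zero at infinity and on the cut $s\le-\sigma^2$, and it is negative on the cut $s\ge1$.

At each point $s$ of $[a^2,b^2]$, the upper limit of $\gamma$ is at most $\sqrt{s+\sigma^2}$. For $s<b^2$ this holds because the second root becomes imaginary. At $b^2$ it holds because that root has nonnegative real part and is $O(|s-b^2|^{-1/2})$, while the imaginary part of the first root is $O(|s-b^2|)$. On the same interval,
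\[
2\,{\rm arsinh}\sqrt s\ \ge\ 2\sqrt s\,\Big(1-\frac{b^2}6\Big)\ \ge\ \kappa\sqrt{s+\sigma^2},\qquad
\kappa=2\Big(1-\frac{\sqrt\sigma}6\Big)\Big(1-\frac{\sqrt\sigma}2\Big),
\]
where we used $(1+\sigma^2/s)^{-1/2}\ge1-\sigma^2/2a^2$.

Choose a bounded open set $\Omega$ containing $[0,b^2]$, with closure in $D$, such that $\gamma\le\delta$ on its boundary. The function $R^{-1}\ln|F_z|+\kappa\gamma$ is subharmonic in $\Omega\setminus[a^2,b^2]$. Its upper limit on the boundary is at most $5\delta+C/R$. On the interval this follows from (\ref{small}), and on $\partial\Omega$ from the uniform bound for $F_z$. The maximum principle gives
\[
|F_z(0)|\le C\exp\big\{-R\,[\kappa\sigma(1-\sqrt\sigma)-5\delta]\big\}.
\]
We use this in (\ref{flux}) for $|z|\le2R/M$. By (\ref{decay}), the other terms sum to at most $CRe^{-2R}$. Letting $R\to\infty$ and then $\delta\to0$, we obtain
\begin{equation}
\frac1\xi\ \ge\ \sigma\,(1-\sqrt\sigma)\Big(1-\frac{\sqrt\sigma}2\Big)\Big(1-\frac{\sqrt\sigma}6\Big).
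\label{final}
\end{equation}

In particular $\xi$ is finite. For $\xi\le16$ the bound (\ref{main}) is trivial. For $\xi>16$ the value $\sigma=1/4$ is excluded, since it makes the right side of (\ref{final}) equal to $11/128$. Hence $\sigma=\sinh(1/2\lambda)\ge1/2\lambda$. The product of the three brackets exceeds $1/3$, so $\sigma<3/\xi$. That product is therefore at least $1-\frac53\sqrt\sigma\ge1-3/\sqrt\xi$. Substitution in (\ref{final}) gives $\lambda\ge\xi/2-\frac32\sqrt\xi$, and (\ref{main}) follows.

We now verify (a)--(c). For the thermodynamic limit we use Ginibre's inequality \cite{Ginibre}, as extended to Gaussian gauge fields in Ref.~\cite{BFS}. Consider observables of the form (monomial in the amplitudes) $\times$ (cosine of a linear combination of the gauge field and of integer multiples of the phases). The inequality states that any two of them are positively correlated if the interaction is a sum of such terms with nonnegative coefficients. Their averages therefore increase with $\Lambda$.

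In model I, continuation of (\ref{duality}) to imaginary $f$ gives
\[
\langle e^{(h,f)}\rangle=e^{\|f\|^2/2K}\,{\rm E}\cos\frac{2\pi(B,f)}{e_0^2}\le e^{\|f\|^2/2K}.
\]
As $\Lambda'\uparrow{\bf Z}^3$, the Gaussian law of $B$ converges, because its covariance is $e_0^2$ times an increasing projection. The matter partition function is a positive, bounded, continuous function of finitely many values of $B$, so the interacting law converges too. By Ginibre's inequality, the cosine average then has a limit as $\Lambda\uparrow{\bf Z}^3$ which is independent of the sequence of boxes. Thus the law of $h$ converges with all moments, and the limit has all lattice symmetries. The field $\psi$ is determined by $h$ and an independent uniform global phase. This proves (a).

In model II, the matter partition function is a Fourier series in $h$ with nonnegative coefficients. A Gaussian shift then gives $\langle e^{(h,f)}\rangle\le\exp(\|f\|^2/2\mu_h^2)$. Ruelle's superstability estimate \cite{Ruelle}, applied at fixed $h$, bounds $\langle e^{|\psi(x)|^2}\rangle$ uniformly in the boxes. With these bounds, the monotone averages of Ginibre's observables determine a unique limit law, and (a) follows again.

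Since the limit does not depend on the boxes, it suffices to check (b) in boxes symmetric about the given plane. We condition on the variables fixed by the reflection. In model I we keep the amplitudes $\rho_c$ as variables and set $\beta=0$ on plaquettes not shared by two cubes of $\Lambda$. Only the following factors couple the two sides.

For an axial plane there are none in model II. In model I they are the factors $I_{\ell_p}(\beta\rho_c\rho_{c'})$ of the plaquettes lying in the plane. Here $\ell_p=(dn)_p$ is fixed, $c'$ is the mirror image of $c$, and $I_\ell$ is a power series with nonnegative coefficients. These kernels are positive semidefinite.

For a diagonal plane they are the factors of the bisected plaquettes. The boundary of such a plaquette consists of a two-step path and its mirror image. Let $h_\pm$ and $n_\pm$ be the sums of $h$ and $n$ along the two paths. In model II the factor is $\exp[-(h_+-h_-)^2/2]$. In model I both adjacent cubes are bisected, so their amplitudes are fixed, and the factor is
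\[
I_{n_+-n_-}(\beta\rho_c\rho_{c'})=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,e^{\beta\rho_c\rho_{c'}\cos\alpha}\,e^{i\alpha n_+}e^{-i\alpha n_-}.
\]
Both kernels are positive semidefinite, which proves (b).

For (c), substitute $h\to h+\epsilon\,d\chi$ together with $\psi\to e^{i\epsilon\chi}\psi$ in model I, or with $\psi\to e^{ig\epsilon\chi}\psi$ in model II. Only the term proportional to $\|h\|^2$ changes in the weight. Differentiation at $\epsilon=0$ gives (\ref{Ward}) with $q=1/K$ and $q=g/\mu_h^2$, respectively. The identity survives the limit by the uniform moment bounds. This completes the proof of the theorem.

The factor $1/2$ cannot be increased on the basis of (a)--(c). These properties also hold for a massive free complex field with $h_i(x)=2\,{\rm Im}\,[\bar\psi(x)\psi(x+\hat\imath)]$. There Wick's theorem gives $\lambda\le\xi/2$, and $\xi$ can be arbitrarily large.

Physically, the Ward identity ties the vector field to the vortices for every nonzero dual charge, and the light cone prevents it from screening on a scale much shorter than $\xi/2$. No coupling constant appears in (\ref{main}). Whatever temperature dependence is given to the bare parameters, $\xi\to\infty$ thus implies $\liminf\lambda/\xi\ge1/2$. If the exponents exist,
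\[
\nu'\ge\nu ,
\]
which excludes the pair $\nu'=1/2$, $\nu\approx2/3$ within the dual theory itself. A vector mass $m_h$ with $m_h\xi\to\infty$, as found in both Refs.~\cite{Herbut} and \cite{KS}, cannot be the inverse decay length of the magnetic correlation. In the Ginzburg-Landau model, the theorem also shows that a finite penetration depth always entails a positive vortex tension, at least as large as the right side of (\ref{final}).

We end with the limits of the result. It gives no upper bound on $\lambda$, so we have proved $\nu'\ge\nu$ and not equality. It does not determine $\nu$ or the order of the transition. Finally, it concerns the asymptotic decay length (\ref{lengths}). A shorter length, such as the London length derived from the zero-momentum stiffness, may still govern a measurement at intermediate distances.

\end{document}
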